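\documentclass[twocolumn,aps,prl]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Local density plateau and activated compressibility of a fermionic Mott insulator at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive rigorous bounds on the density and compressibility of a strongly repulsive Fermi gas in a bipartite lattice, at every temperature and without the local density approximation. In a trap, the density at a site of the Mott core differs from one by at most three explicit terms, due to thermal activation, polarization by the trapping force, and tunneling from outside the core. Nothing is assumed about the surrounding metal or the spin state. For the homogeneous gas we bound the compressibility at half-filling from above and from below, uniformly in the volume. The two bounds establish an Arrhenius law with activation energy $U/2-6t+o(t)$ in three dimensions, as $T/t$ and $t/U$ become small. In the cubic lattice the upper bounds require $U/t>29$, and the lower bound $U/t\ge36$.
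\end{abstract}

\maketitle

Fermions with strong on-site repulsion and one particle per site resist any change of their density, even though their spins can be excited at arbitrarily low energy. The Hubbard model is the minimal description of this Mott insulator, and atoms in optical lattices realize it with adjustable parameters. In a trap the insulator forms a core inside a metallic shell. The cloud as a whole has no charge gap, so its incompressibility is a local property.

The first experiments inferred the Mott regime from global observables~\cite{Jordens,Schneider}. Duarte {\it et al.}~\cite{Duarte} resolved it in space, finding a plateau in the central density and a dip in the local compressibility at $U/t=11.1$ and $14.5$. Their interpretation relied on the local density approximation (LDA) and on simulations restricted to $T/t\ge0.6$. Later experiments measured the equation of state in two dimensions~\cite{Cocchi}, imaged the plateau site by site~\cite{Greif,Cheuk}, and reached the N\'eel transition in three dimensions~\cite{Shao}.

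Exact results are scarcer. Kubo and Kishi~\cite{KK} showed that $\partial n/\partial\mu\le1/U$ at half-filling for every $U>0$, a bound that does not improve on cooling. Very recently, Grover~\cite{Grover} proved a charge gap at strong coupling. He also showed that, for uniform $U$ and $\mu$, the mean density is exponentially close to one when $\mu$ lies in the gap. Three questions remain: (i) What is the density at a given site when the insulator touches a gapless metal? (ii) How small is the compressibility itself at $T>0$, including near a magnetic transition? (iii) What is its activation energy?

In this paper we answer these questions at strong coupling. We use Grover's representation by doublon and hole world lines, which is related to an earlier argument for hard-core bosons~\cite{ALSSY}. To it we add two ingredients: an exact symmetry that reverses a single line, and a lower bound on charge fluctuations that holds in the thermodynamic limit.

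Up to a constant, the Hamiltonian of the trapped gas is
\begin{equation}
H=\sum_{\langle xy\rangle}T_{xy}+\sum_x\Big(\frac{U_x}{2}q_x^2-h_xq_x\Big),
\label{H}
\end{equation}
with $T_{xy}=-t_{xy}\sum_\sigma(c^\dagger_{x\sigma}c_{y\sigma}+\text{h.c.})$. The sites form a finite bipartite lattice $\Lambda$ with at most $z$ neighbors per site, and $t_{xy}$ is real. The charge $q_x=n_x-1$ and the chemical potential $h_x=\mu_x-U_x/2$ are measured from half-filling. All parameters may vary in space, as they do in a lattice made of Gaussian beams. Averages are grand canonical, at any temperature $T=1/\beta>0$.

We write $\chi=\partial n/\partial\mu$. At $n=1$ the normalized compressibility of Ref.~\cite{Duarte} is $\tilde\kappa=\frac13(3\pi^2)^{2/3}t\chi\approx3.19\,t\chi$. Our bounds involve Grover's gap and a related amplitude,
\begin{equation}
\Delta=\sqrt{(U/2-zt)^2-2z^2t^2},\qquad A=\frac{U/2-zt}{\Delta}.
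\end{equation}
Throughout we assume
\begin{equation}
U>2(1+\sqrt2)\,zt,\qquad |h|<\Delta .
\label{window}
\end{equation}
We also need the larger root $\rho$ of
\begin{equation}
[\rho(U/2-h)-zt]\,[\rho(U/2+h)-zt]=2z^2t^2 .
\label{rho}
\end{equation}
Condition~\eqref{window} gives $\rho<1$, and $\rho=2(1+\sqrt2)zt/U$ at $h=0$.

We begin with the trap. Fix a site $x$ and an integer $R\ge1$, and let $\mathcal B$ be the set of sites fewer than $R$ steps from $x$. Suppose that, for some $U$, $t$ and $h$ obeying Eq.~\eqref{window},
\begin{equation}
U_y/2\mp h_y\ge U/2\mp h\qquad(y\in\mathcal B)
\label{local}
\end{equation}
for both signs, and that $|t_{yy'}|\le t$ on the bonds touching $\mathcal B$. Let $F$ bound $|h_y-h_{y'}|$ on the bonds inside $\mathcal B$. All other parameters are arbitrary. Let $p_N$ be the probability of finding $N$ atoms, and $\av{\cdot}_N$ the average at fixed $N$.

{\it Theorem 1.} At every temperature,
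\begin{multline}
|\av{n_x}-1|\le\sum_Np_N\,|\av{n_x}_N-1|\\
\le 2Ae^{-\beta\Delta}\cosh\beta h+\frac{zt^2U^2F}{4\Delta^5}+6\rho^{2R}.
\label{T1}
\end{multline}

This is the plateau of the central density, with an error independent of the size of the cloud. If Eq.~\eqref{T1} holds at two values of the global chemical potential a distance $\delta\mu$ apart, the local compressibility averaged between them is at most the sum of the two errors divided by $\delta\mu$.

The three terms come from thermal doublons and holes, from the polarization of virtual doublon--hole pairs by the trap, and from charge entering $\mathcal B$ from outside. The second is absent in the LDA and is a real effect. For $U\gg zt$ it becomes $8zt^2F/U^3$. The ground state of two sites with bias $F$ has $\av{n_x}-1\simeq2t^2[(U-F)^{-2}-(U+F)^{-2}]\simeq8t^2F/U^3$, so the coefficient is attained at $z=1$.

As an example, take a cubic lattice with $U_y=60t$, $h_x=0$, $F=t$ and $R=7$. Equation~\eqref{local} holds with $U=48t$ and $h=0$. We obtain $|\av{n_x}-1|<0.01$ for all $T\le t$, whatever lies seven or more steps away.

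More can be said when the core is flat and half-filled.

{\it Theorem 2.} Suppose in addition that $h_y=0$ in $\mathcal B$, and take $h=0$. For every even operator $O$ supported outside $\mathcal B$,
\begin{equation}
|\av{(n_x-1)\,O}|\le6\rho^{2R}\|O\| .
\label{T2a}
\end{equation}
The response to a uniform shift of all $\mu_y$ obeys
\begin{equation}
T\,\Big|\frac{\partial\av{n_x}}{\partial\mu}\Big|\le4Ae^{-\beta\Delta}+12|\Lambda|\rho^{2R}.
\label{T2b}
\end{equation}

With $O=1$, Eq.~\eqref{T2a} shows that doping from an adjacent metal decays exponentially into the insulator at every temperature. The penetration of a metal into a Mott insulator has previously been studied by dynamical mean-field theory~\cite{Helmes}. With $O=q_y$, the same equation gives exponentially decaying density correlations. This includes the N\'eel ground state, whose existence at large $U/t$ was recently proved~\cite{Mishra}.

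We turn to the homogeneous gas on a periodic $d$-dimensional cubic lattice of even side $L\ge4$, so that $z=2d$ and $h=\mu-U/2$. Let $\theta=T+t^2/U$.

{\it Theorem 3.} (a) Under condition~\eqref{window}, at every temperature,
\begin{equation}
|n-1|\le4Ae^{-\beta\Delta}\sinh\beta|h|,\quad T\chi|_{h=0}\le4Ae^{-\beta\Delta}.
\label{T3a}
\end{equation}
(b) Let $U\ge6zt$, $|h|\le U/2-3zt$ and $L\ge2\lceil(U/t)^{1/(d+2)}\rceil$. Then, at every temperature,
\begin{equation}
\begin{aligned}
n-1&=e^{-\beta(U/2-zt+\delta)}\sinh\beta h,\\
T\chi|_{h=0}&=e^{-\beta(U/2-zt+\delta)},
\end{aligned}
\label{T3b}
\end{equation}
where $\delta$ depends on the parameters and satisfies
\begin{equation}
-C\theta\le\delta\le C\big(\theta+t^{d/(d+2)}\theta^{2/(d+2)}\big)
\label{delta}
\end{equation}
with a constant $C$ that depends only on $d$.

The density bound of Ref.~\cite{Grover} does not vanish as $h\to0$, so it limits only averages of $\chi$ over intervals of $\mu$. The factor $\sinh\beta|h|$ in Eq.~\eqref{T3a} controls $\chi$ itself. For $d=3$, $U=36t$ and $T\le0.6t$ it gives $\tilde\kappa<3\times10^{-5}$, where the Kubo--Kishi bound gives $0.09$. Since Eq.~\eqref{T3a} holds at all $T$ and $L$, the compressibility at half-filling stays activated through any magnetic transition.

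Part (b) shows that the exponent is asymptotically exact. The activation energy is the atomic value $U/2$ lowered by the full half-bandwidth $zt$, up to an error that is small compared with $t$ when $T\ll t\ll U$. This is the energy of a charge moving in a ferromagnetic bubble~\cite{Nagaoka,BR}. Equation~\eqref{T3b} also determines $T$ from the compressibility without simulations, with relative error $O[(T+t)/U]$. The signal, however, is exponentially small for $T<t$, in line with the insensitivity to temperature reported in Ref.~\cite{Duarte}.

The proofs are given in the Supplemental Material. In imaginary time, doublons and holes join into oriented lines. Yang's $\eta$ rotation~\cite{Yang}, applied only to the sites that one line currently occupies, reverses that line and leaves everything else unchanged. The two orientations then cancel in $\av{q_x}$, except for the work done by the potential along the line. For the lower bound, we compare the $\eta$-pairing operator with a sum of operators that create charges in polarized boxes.

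We have shown that the Mott plateau is a local property of the trapped Hubbard model at all temperatures, and we have determined the activation energy of its compressibility. The results have two limitations. First, condition~\eqref{window} is Grover's threshold, $U/t>19.3$ in two dimensions and $U/t>29$ in three. We do not lower it, and we do not reach the couplings $11.1$ and $14.5$ of Ref.~\cite{Duarte}. Second, away from $h=0$ we control the density and its finite differences, but not the derivative $\chi$ pointwise.

Reaching intermediate coupling will probably require the cancellations between different lines that our estimates discard. The polarization term may also be of experimental use. At leading order it arises only from singlet bonds, so the density induced by a known potential modulation carries information about spin correlations.

\clearpage
\onecolumngrid
\begin{center}
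{\bf\large Local density plateau and activated compressibility of a fermionic Mott insulator at all temperatures: Supplemental Material}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

We write $b=zt$ and $e^\pm=U/2\mp h$. The projectors $P_y^\pm$ select a doublon (type $+$) or a hole (type $-$) at $y$. For a set of sites $X$, $H_X$ contains the terms of Eq.~\eqref{H} supported in $X$, $Z_X$ is its partition function, and $Z=Z_\Lambda$. The trace inequalities used below are standard~\cite{Carlen}. The first two steps rederive Grover's estimates~\cite{Grover} in the local form that we need.

\medskip
{\it Weight of a line.---}Split $c_{y\sigma}=c^+_{y\sigma}+c^-_{y\sigma}$, with $c^+_{y\sigma}=c_{y\sigma}P_y^+$ and $c^-_{y\sigma}=P_y^-c_{y\sigma}$. The hopping term is minus the sum, over ordered pairs of neighbors and over types, of
\begin{equation}
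V^{aa'}_{yy'}=t_{yy'}\sum_\sigma(c^{a'}_{y'\sigma})^\dagger c^a_{y\sigma},\qquad
\|V^{aa}_{yy'}\|=|t_{yy'}|,\qquad\|V^{a,-a}_{yy'}\|=\sqrt2\,|t_{yy'}| .
\end{equation}
For $a=a'$ this operator moves a doublon or a hole. For $a\ne a'$ it converts a doublon--hole pair into a spin singlet, or the reverse.

Expand a thermal trace in these operators, resolving the charge configuration at time zero. The Dyson series converges absolutely in finite volume, and each term specifies $q_y(\tau)$ at all sites and times. Orient doublon segments forward in time and hole segments backward. The operator $V^{aa'}_{yy'}$ then ends an oriented segment of type $a$ at $y$ and starts one of type $a'$ at $y'$; we call this a jump. The segments therefore join into disjoint lines. A line either closes, or starts at an inserted operator that raises the local charge and ends at one that lowers it.

Let $\gamma$ be a line, or a connected piece of one, with segments of types $a_j$ and durations $u_j$ on sites $x_j$. Put $u=\sum_ju_j$. The jumps of $\gamma$ and the inserted operators $O_i$ divide the time circle into intervals $I$. During $I$ the line occupies a set $S_I$ with prescribed types $a_y$; let $\Pi_I$ project onto those types. A term of the series contains $\gamma$ exactly when it contains these jumps and no other hop touches $S_I$ during $I$. Summing all such terms gives the weight
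\begin{equation}
w(\gamma)=\frac1Z\Tr\,\mathcal T\Big[\prod_iO_i\prod_{\rm jumps}V\prod_I\Pi_I\,e^{-|I|(H_{\Lambda\setminus S_I}+E_I)}\Big],\qquad
E_I=\sum_{y\in S_I}\Big(\frac{U_y}2-a_yh_y\Big),
\label{weight}
\end{equation}
where $\mathcal T$ arranges the factors in time order. Sums over $\gamma$ include integrals over the jump times.

Apply H\"older's inequality with the Schatten exponent $\beta/|I|$ for each interval, and the operator norm for all other factors. Since $\Pi_I$ fixes one state on $S_I$, the norm of $\Pi_Ie^{-|I|H_{\Lambda\setminus S_I}}$ is $Z_{\Lambda\setminus S_I}^{|I|/\beta}$. Compressing $H$ to the subspace where every site of $S$ is singly occupied gives $2^{|S|}$ copies of $H_{\Lambda\setminus S}$. Peierls' inequality thus yields $Z_{\Lambda\setminus S}\le2^{-|S|}Z$. If the segments of $\gamma$ lie where Eq.~\eqref{local} holds, we conclude that
\begin{equation}
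|w(\gamma)|\le2^{-u/\beta}\prod_i\|O_i\|\prod_{\rm jumps}\|V\|\;\exp\Big(-\sum_ju_je^{a_j}\Big).
\label{holder}
\end{equation}
From now on we sum the right side over all walks, including those that overlap themselves.

\medskip
{\it Sums over lines.---}Summing a jump over neighbors, and integrating a duration, produce the matrices
\begin{equation}
M=b\begin{pmatrix}1&\sqrt2\\ \sqrt2&1\end{pmatrix},\qquad g=\begin{pmatrix}1/e^+&0\\0&1/e^-\end{pmatrix}.
\end{equation}
The largest eigenvalue of $Mg$ is the number $\rho$ of Eq.~\eqref{rho}. Follow a line from a given point of type $a$, in either direction, up to and including its $R$th jump. These pieces contribute at most $\xi_a$, where $\xi=(gM)^R\mathbf 1$ and $\mathbf 1=(1,1)^{\mathsf T}$.

Let $v$ be the positive eigenvector of $Mg$, with smaller entry equal to one. We have $M\mathbf 1=(1+\sqrt2)b\,\mathbf 1\le(1+\sqrt2)b\,v$, so $\xi\le(1+\sqrt2)b\rho^{R-1}gv$ entrywise. Every entry of $M$ is at least $b$, so the eigenvalue equation gives $b\sum_a(gv)_a\le\rho$. Hence
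\begin{equation}
\xi_++\xi_-\le(1+\sqrt2)\rho^R,\qquad\xi_+^2+\xi_-^2\le6\rho^{2R}.
\label{open}
\end{equation}

Next consider a closed line through the point $(x,0)$, with $k$ jumps. We cut it there into $k+1$ segments, with $a_0=a_k$. Its net displacement in time, $s=\sum_ja_ju_j$, equals $\nu\beta$, where $\nu$ is the winding number. Also $u\ge|\nu|\beta$ and $\sum_ju_je^{a_j}=Uu/2-hs$.

Let $\Gamma(s)$ be the density in $s$ of the measure $e^{-Uu/2}\prod M_{a_ja_{j+1}}\prod du_j$, summed over $k$ and over the types with $a_0=a_k$. Its Fourier transform is a geometric series, which converges because $(1+\sqrt2)b<U/2$:
\begin{equation}
\int\Gamma(s)e^{i\omega s}ds=\Tr\begin{pmatrix}U/2-b-i\omega&-\sqrt2b\\-\sqrt2b&U/2-b+i\omega\end{pmatrix}^{-1}=\frac{2(U/2-b)}{\Delta^2+\omega^2}.
\end{equation}
Therefore $\Gamma(s)=Ae^{-\Delta|s|}$. The terms with $k\ge1$ are continuous and their sum converges uniformly, so this identity may be used pointwise. For insertions of norm at most one, Eq.~\eqref{holder} gives
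\begin{equation}
\sum_{\gamma:\ \text{winding }\nu}|w(\gamma)|\le2^{-|\nu|}A\,e^{-|\nu|\beta\Delta+\nu\beta h}\qquad(\nu\ne0).
\label{wind}
\end{equation}

For $\nu=0$ we need $k\ge1$. The $k=0$ term of $\Gamma$ tends to one as $s\to0$, so the others add up to $A-1$. With $r=2b/U$, write
\begin{equation}
A=\frac{1-r}{\sqrt{1-2r-r^2}}=1+\sum_{k\ge1}\alpha_kr^k .
\end{equation}
By scaling, $\alpha_kr^k$ is the contribution of $k$ jumps. Closure in space fixes the last jump and saves a factor $z$. An extra factor $u$ amounts to applying $-2\partial_U$, which multiplies the $k$th term by $2k/U$. Since
\begin{equation}
(r\partial_r)^2A=\frac{4r^2-2r^3+2r^4}{(1-2r-r^2)^{5/2}}\le4r^2\Big(\frac{U}{2\Delta}\Big)^5,
\end{equation}
we find
\begin{equation}
\sum_{\gamma:\ \nu=0}|w(\gamma)|\le\frac{A-1}z,\qquad
\sum_{\gamma:\ \nu=0}k\,u\,|w(\gamma)|\le\frac{2}{zU}(r\partial_r)^2A\le\frac{zt^2U^2}{\Delta^5}.
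\label{zero}
\end{equation}

\medskip
{\it Reversing one line.---}Flips of single loops are familiar from cluster algorithms~\cite{Evertz}. Here we need an operator version, because the rest of the system has been summed over. Let $\epsilon_y=\pm1$ on the two sublattices, and define
\begin{equation}
\eta_y^+=\epsilon_yc^\dagger_{y\uparrow}c^\dagger_{y\downarrow},\qquad\eta_y^-=(\eta_y^+)^\dagger,\qquad J_y=e^{\pi(\eta_y^+-\eta_y^-)/2},\qquad J_S=\prod_{y\in S}J_y .
\end{equation}
The even unitary $J_y$ exchanges the doublon and the hole, and is the identity on singly occupied states. For neighbors, $T_{yy'}$ has the same commutator with $c^\dagger_{y\uparrow}c^\dagger_{y\downarrow}$ as with $c^\dagger_{y'\uparrow}c^\dagger_{y'\downarrow}$. It therefore commutes with $\eta^\pm_y+\eta^\pm_{y'}$~\cite{Yang}, and with $J_yJ_{y'}$. Each $V$ is a block of $-T_{yy'}$ between definite charge sectors, so
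\begin{equation}
J_yJ_{y'}\,V^{aa'}_{yy'}\,(J_yJ_{y'})^{-1}=V^{-a',-a}_{y'y}.
\end{equation}

Let $\gamma$ be closed, and let $\bar\gamma$ have the same segments with all types reversed. A bar will mark the corresponding operators. Consider a jump at which the occupied set changes from $S$ to $S'$. Both of its sites lie in $S\cup S'$, so conjugation by $J_{S\cup S'}$ turns $\Pi'V\Pi$ into $\bar\Pi'\bar V\bar\Pi$. The sites of $S'\setminus S$ are singly occupied before the jump, and those of $S\setminus S'$ after it. There $J$ acts trivially, and so
\begin{equation}
\bar\Pi'\bar V\bar\Pi=J_{S'}\,\Pi'V\Pi\,J_S^{-1}.
\end{equation}
Between jumps, $J_S$ commutes with $H_{\Lambda\setminus S}$ and turns $\Pi$ into $\bar\Pi$. All factors of $J$ thus cancel around the trace~\eqref{weight}.

Two things change under reversal. The exponent $\Phi(\gamma)=\sum_ja_ju_jh_{x_j}$ changes sign. The net charge of the line equals $\nu$ at every time, so $J_S$ lowers $N$ by $2\nu$. Insert at time zero a function $f(N)$ and an even operator $O$ supported away from the sites of $\gamma$. Then
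\begin{equation}
e^{-\Phi(\gamma)}\,w\big(\gamma;f(N)O\big)=e^{\Phi(\gamma)}\,w\big(\bar\gamma;f(N+2\nu)O\big).
\label{rev}
\end{equation}

\medskip
{\it Proof of Theorem 1.---}Take $f(N)=\operatorname{sgn}\av{q_x}_N$. The middle expression in Eq.~\eqref{T1} is then $\av{q_xf(N)}$. Write $q_x=P_x^+-P_x^-$, and classify the terms of the series by the line through $(x,0)$.

Call this line short if it closes with fewer than $2R$ jumps. A short line stays inside $\mathcal B$, and so does its reverse. For any other line, we keep only the piece that extends $R$ jumps in each direction from $(x,0)$. The segments of that piece also lie in $\mathcal B$. Equations~\eqref{holder} and~\eqref{open} give
\begin{equation}
\av{q_xf(N)}=\sum_{\gamma\ \rm short}a_0\,w(\gamma)+\mathcal R,\qquad|\mathcal R|\le6\rho^{2R}.
\label{split}
\end{equation}

By Eq.~\eqref{wind}, the short lines with $\nu\neq0$ contribute at most $2Ae^{-\beta\Delta}\cosh\beta h$. Here we used $\sum_{\nu\ge1}(p/2)^\nu\le p$ for $0\le p\le1$.

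For $\nu=0$, Eq.~\eqref{rev} reads $w(\bar\gamma)=e^{-2\Phi(\gamma)}w(\gamma)$. Pairing $\gamma$ with $\bar\gamma$ gives
\begin{equation}
\sum_{\gamma\ {\rm short},\ \nu=0}a_0\,w(\gamma)=\sum_{\gamma\ {\rm short},\ \nu=0}a_0\,w(\gamma)\tanh\Phi(\gamma).
\end{equation}
Any two sites of a closed line are at most $k/2$ jumps apart. The values $h_{x_j}$ therefore lie within $kF/4$ of a common constant. That constant drops out of $\Phi$, because $\sum_ja_ju_j=0$. Hence $|\tanh\Phi|\le kuF/4$, and Eq.~\eqref{zero} yields the second term of Eq.~\eqref{T1}. \hfill$\square$

\medskip
{\it Proof of Theorem 2.---}Now $\Phi=0$ for every short line. Insert $O$ in place of $f(N)$. Lines may start or end on the support of $O$, but they need at least $R$ jumps to get there from $x$. Equation~\eqref{split} therefore holds with $|\mathcal R|\le6\rho^{2R}\|O\|$. By Eq.~\eqref{rev}, the short lines cancel in pairs, which proves Eq.~\eqref{T2a}.

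For the response, use $T\partial\av{n_x}/\partial\mu=\av{q_xf(N)}$ with $f(N)=N-\av N$. The remainder is at most $12|\Lambda|\rho^{2R}$, since $\|f(N)\|\le2|\Lambda|$. Equation~\eqref{rev} gives $w(\gamma;f)-w(\bar\gamma;f)=2\nu\,w(\gamma;1)$. The short lines thus sum to $\sum a_0\nu\,w(\gamma;1)$. With $p=e^{-\beta\Delta}$, Eq.~\eqref{wind} bounds this by
\begin{equation}
2A\sum_{\nu\ge1}\nu\,(p/2)^\nu=\frac{4Ap}{(2-p)^2}\le4Ap ,
\end{equation}
which proves Eq.~\eqref{T2b}. \hfill$\square$

\medskip
{\it Proof of Theorem 3(a).---}In the homogeneous system Eq.~\eqref{local} holds everywhere, so we sum over all closed lines. Here $\Phi=\nu\beta h$, and $w_0=e^{-\nu\beta h}w$ is invariant under reversal. Hence $n-1=\sum_\gamma a_0w_0(\gamma)\sinh\nu\beta h$. Equation~\eqref{wind} gives
\begin{equation}
|n-1|\le2A\sum_{\nu\ge1}(p/2)^\nu\sinh\nu\beta|h|=\frac{4Ap\sinh\beta|h|}{(2-pe^{\beta h})(2-pe^{-\beta h})}.
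\end{equation}
Both factors in the denominator are at least one. Dividing by $|h|$ and letting $h\to0$ gives the bound on $\chi$. \hfill$\square$

\medskip
{\it Proof of Theorem 3(b).---}Below, $C$ denotes constants that depend only on $d$. The unitary $J_\Lambda$ reverses the signs of $h$ and of $n-1$, so we take $h>0$. The statement for $\chi$ follows by letting $h\to0$. The hypotheses imply
\begin{equation}
\rho\le\frac{1+\sqrt2}3<1,\qquad A\le\sqrt2,\qquad A-1\le\frac{Ct^2}{U^2},\qquad\Delta-h\ge(2-\sqrt2)b,\qquad\Delta\ge\frac U2-b-\frac{6b^2}U .
\label{const}
\end{equation}
Part (a) now gives $\delta\ge-C\theta$. It remains to bound $n-1$ from below, which takes four steps.

First, we express $n-1$ through the pair operators $\eta^\pm=\sum_y\eta_y^\pm$. They satisfy $[H,\eta^+]=-2h\eta^+$ and $[\eta^+,\eta^-]=\sum_yq_y$. It follows that $\av{\eta^+\eta^-}=e^{2\beta h}\av{\eta^-\eta^+}$, and that
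\begin{equation}
|\Lambda|(n-1)=(1-e^{-2\beta h})\av{\eta^+\eta^-}.
\label{eta}
\end{equation}

Second, we bound $\av{\eta^+\eta^-}$ from below. For an integer $\ell\le L/2$, place $m=\lfloor L/\ell\rfloor^d\ge|\Lambda|/(2\ell)^d$ disjoint cubes $D$ of side $\ell$ on a regular grid. Let $\Pi_D$ project onto the state with exactly one spin-up atom on each site of $D$. Let $\phi$ be the real, normalized one-particle ground state of the hopping inside $D$, with energy $-b\cos[\pi/(\ell+1)]$. Define
\begin{equation}
X_D=\sum_{y\in D}\phi_y\,c^\dagger_{y\downarrow}\Pi_D,\qquad
Y_D=\Pi_D\sum_{y\in D}\epsilon_y\phi_y\,c^\dagger_{y\uparrow}.
\end{equation}
Both operators raise the charge and have norm one. Since $\Pi_D$ commutes with $\eta^-$, we have $[\eta^-,Y_D]=X_D^\dagger$.

Put $\Omega=e^{-\beta H/2}/\sqrt Z$ and $G=\Tr(\Omega X_D^\dagger\Omega X_D)$, which is the same for all cubes. Writing out the commutator and summing over $D$ gives
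\begin{equation}
mG=\Tr(\Omega\eta^-\Psi_1)-\Tr(\eta^-\Omega\Psi_2),\qquad
\Psi_1=\sum_DY_D\Omega X_D,\qquad\Psi_2=\sum_DX_D\Omega Y_D .
\label{CS}
\end{equation}
The Hilbert--Schmidt norms obey $\|\Omega\eta^-\|_2^2=\av{\eta^-\eta^+}\le\av{\eta^+\eta^-}=\|\eta^-\Omega\|_2^2$. Moreover,
\begin{equation}
\|\Psi_1\|_2^2=\sum_{D,D'}\Tr\big(\Omega\,Y_{D'}^\dagger Y_D\,\Omega\,X_DX_{D'}^\dagger\big).
\end{equation}
Each term with $D=D'$ is at most one.

For $D\ne D'$, expand $X_D$ over $y$ and follow the line of the doublon that it creates. Both insertions in $D$ raise the charge, so the line must end in $D'$. It therefore makes at least $R'=\operatorname{dist}(D,D')$ jumps. Keeping only its first $R'$ jumps, Eqs.~\eqref{holder} and~\eqref{open} bound the term by
\[
(1+\sqrt2)\rho^{R'}\sum_y|\phi_y|\le3\ell^{d/2}\rho^{R'} .
\]
At most $CR'^d$ cubes lie at distance $R'$ from $D$, so the sum over $D'$ is bounded uniformly in $L$. Thus $\|\Psi_1\|_2^2\le Cm\ell^{d/2}$, and the same argument applies to $\Psi_2$. The Cauchy--Schwarz inequality in Eq.~\eqref{CS} now yields
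\begin{equation}
\av{\eta^+\eta^-}\ge\frac{mG^2}{C\ell^{d/2}}\ge\frac{|\Lambda|\,G^2}{C\ell^{3d/2}}.
\label{etalow}
\end{equation}

Third, we bound $G$ from below. Let $W_1$ be the isometry from the Fock space of $\Lambda\setminus D$ that fills $D$ with spin-up atoms, and let $W_2=\sum_y\phi_yc^\dagger_{y\downarrow}W_1$. Then $W_2$ is also an isometry, and $X_D=W_2W_1^\dagger$. Hops across the boundary of $D$ change its atom number, so
\begin{equation}
W_1^\dagger HW_1=H_{\Lambda\setminus D},\qquad W_2^\dagger HW_2=H_{\Lambda\setminus D}+E_\ell-h,\qquad E_\ell=\frac U2-b\cos\frac\pi{\ell+1}.
\end{equation}
We use the Golden--Thompson inequality $\Tr(e^Be^{B'})\ge\Tr e^{B+B'}$, followed by the operator Jensen inequality $\ln(W^\dagger\Omega W)\ge W^\dagger(\ln\Omega)W$. They give
\begin{equation}
G=\Tr\big(W_1^\dagger\Omega W_1\,W_2^\dagger\Omega W_2\big)\ge e^{-\beta(E_\ell-h)/2}\,\frac{Z_{\Lambda\setminus D}}Z .
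\label{G}
\end{equation}

Fourth, we estimate the cost of removing a cube. Deleting the at most $z\ell^d$ bonds that touch $D$ leaves a partition function $Z'\le4^{\ell^d}Z_{\Lambda\setminus D}$. By the Bogoliubov inequality, $\ln Z\le\ln Z'+\beta\sum|\av{T_{yy'}}|$, where the sum runs over the deleted bonds.

The operator $T_{yy'}$ has norm $2t$, and its compression to the states with both sites singly occupied is zero. Hence $|\av{T_{yy'}}|\le4t(2\av{q_y^2})^{1/2}$. Summing over all lines through a point, with Eqs.~\eqref{wind}, \eqref{zero} and~\eqref{const}, gives
\[
\av{q_y^2}\le C\big(t^2/U^2+e^{-\beta(\Delta-h)}\big).
\]
By Eq.~\eqref{const}, $\beta t\,e^{-\beta(\Delta-h)/2}\le C$. Therefore
\begin{equation}
\ln\frac Z{Z_{\Lambda\setminus D}}\le C\ell^d\Big(1+\frac{\beta t^2}U\Big)=C\ell^d\beta\theta .
\label{cavity}
\end{equation}

Combining Eqs.~\eqref{eta}, \eqref{etalow}, \eqref{G} and~\eqref{cavity}, and absorbing the power of $\ell$ into the exponential, we obtain
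\begin{equation}
n-1\ge\sinh(\beta h)\,e^{-\beta(E_\ell+C\ell^d\theta)},\qquad\text{so that}\qquad\delta\le\frac{5b}{\ell^2}+C\ell^d\theta .
\end{equation}
Choose $\ell=\lceil(t/\theta)^{1/(d+2)}\rceil$, which is at most $L/2$ because $\theta\ge t^2/U$. If $\theta\ge t$, then $\ell=1$ and $\delta\le C\theta$. Otherwise $\delta\le Ct^{d/(d+2)}\theta^{2/(d+2)}$. This proves Eq.~\eqref{delta}. \hfill$\square$

\end{document}
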